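\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[title]{appendix}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bS}{\overline{\Sigma}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
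\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Weak solutions to the Navier--Stokes--Fourier equations for a three-dimensional perfect gas with Newtonian or non-Newtonian viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global weak solutions, with large data and vacuum, to the time-dependent Navier--Stokes--Fourier system for a perfect gas in a bounded domain of dimension two or three. The pressure is exactly $\vr\theta$, with no cold or radiative part. The shear stress follows an arbitrary maximal monotone law with growth $r\ge2$, so that Newtonian, anisotropic, power-law, Bingham and Herschel--Bulkley fluids are covered. The bulk viscosity grows like $\vr^\beta$ at high density, $\beta>\max\{3,r-1\}$, and the heat conductivity grows like $\theta^b$, $b>1/3$. The solutions conserve the total energy. They satisfy the thermal energy equation up to a nonnegative measure carried by a null set of times, and this measure vanishes when $r\ge3$.
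\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded smooth domain, let $T>0$ be arbitrary and put $Q=(0,T)\times\Omega$. The density $\vr\ge0$, the velocity $u$ and the temperature $\theta>0$ of a viscous, heat-conducting perfect gas solve
\begin{equation}\label{main}
\left\{
\begin{aligned}
&\partial_t\vr+\ddiv(\vr u)=0 &&\text{in }Q,\\
&\partial_t(\vr u)+\ddiv(\vr u\otimes u)+\nabla(\vr\theta)=\ddiv\mS &&\text{in }Q,\\
&c_v\big(\partial_t(\vr\theta)+\ddiv(\vr\theta u)\big)-\ddiv(\kappa(\theta)\nabla\theta)=\mS:\D u-\vr\theta\ddiv u &&\text{in }Q,\\
&u=0,\quad \partial_n\theta=0&&\text{on }(0,T)\times\partial\Omega .
\end{aligned}
\right.
\end{equation}
Here $\D u$ is the symmetric part of $\nabla u$. The constant $c_v>0$ is arbitrary, and so is the adiabatic exponent $1+1/c_v$. The viscous stress has the form
\begin{equation}\label{stress}
\mS=\mA+\zeta(\vr)\ddiv u\,\I,\qquad \mA\in\cA(\D u).
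\end{equation}
The law $\cA$ is a maximal monotone, possibly multivalued map defined on all of $\R^{d\times d}_{\rm sym}$, with $0\in\cA(0)$. For some $r\ge2$ and $c,C>0$ it satisfies
\begin{equation}\label{growth}
|A|\le C(1+|D|^{r-1}),\qquad A:D\ge c|D|^r-C\qquad\text{whenever }A\in\cA(D).
\end{equation}
The bulk viscosity $\zeta\in C^1[0,\infty)$ and the heat conductivity $\kappa\in C^2[0,\infty)$ satisfy
\begin{align}
&\zeta(\vr)\ge c\vr^\beta,\qquad 0\le\zeta'(\vr)\le C(1+\vr)^{\beta-1},&&\beta>\max\{3,r-1\},\label{bulk}\\
&c(1+\theta)^b\le\kappa(\theta)\le C(1+\theta)^b,&& b>\tfrac13 .\label{kappa}
\end{align}
We write $\cK(\theta)=\int_0^\theta\kappa$.

The choice $\cA(D)=2\mu D$, $\zeta=\vr^\beta$, $\beta>3$, is the stress of Vaigant and Kazhikhov \cite{VK}. Every coercive linear law is allowed, however anisotropic. So are the laws
\[
\cA(D)=\tau_*\frac{D}{|D|}+\nu|D|^{r-2}D\quad(D\ne0),\qquad \cA(0)=\{|A|\le\tau_*\},\qquad \tau_*\ge0,\ \nu>0,
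\]
of power-law, Bingham and Herschel--Bulkley fluids. One may also take $\zeta=\zeta_0+(\vr-\vr_*)_+^\beta$ with $\zeta_0>0$, so that the viscosities are constant up to an arbitrarily large density $\vr_*$. Condition \eqref{kappa} includes the hard-sphere growth $b=\frac12$.

\subsection{A brief overview of the existence theory}

\paragraph{Non-Newtonian fluids.}
For incompressible fluids, the theory begun by Ladyzhenskaya \cite{Lad} now reaches $r>\frac{2d}{d+2}$ \cite{DRW}. For larger $r$ it includes variable density and heat conduction \cite{FMR}.

For compressible fluids, Mamontov \cite{Mam} treated stresses of exponential growth. Feireisl, Liao and M\'alek \cite{FLM} treated stresses which force $\ddiv u$ to be bounded. The argument of Zhikov and Pastukhova \cite{ZP} for power laws is incomplete, see \cite{FLM,BS}. Dissipative solutions were constructed in \cite{AFN,BLS}.

Our starting point is the work of Burtea and Szlenk \cite{BS}, who solved the \emph{steady} barotropic problem for $r>\frac{3d}{d+2}$. Like \cite{ZP} and Bresch and Burtea \cite{BB}, they compare the local energy balance of an approximating sequence with that of its limit, and they use the comparison only up to a set of small measure. They point out the obstruction in the evolution problem: the velocity has no time regularity, so the energy flux $\mS u$ cannot be identified. All the compressible results just listed are barotropic.

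\paragraph{The perfect gas.}
The barotropic Newtonian theory of Lions \cite{Lions} and of Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP} was extended to mildly anisotropic stresses by Bresch and Jabin \cite{BJ}. Recent preprints lower the admissible pressure exponent to $\gamma>\frac43$ \cite{HPZ} and $\gamma>\frac98$ \cite{LZ} in three dimensions, and treat general finite-energy data for $\gamma=1$ in two dimensions \cite{Yu}.

With heat conduction, the large-data theories of weak solutions modify the equation of state. Feireisl \cite{Fe} adds a cold pressure, and Feireisl and Novotn\'y \cite{FN} add a cold pressure and radiation. In two dimensions, Pokorn\'y and Sk\v r\'i\v sovsk\'y \cite{PS} reduce the cold pressure to $\vr\log^\alpha(1+\vr)$ and keep the radiation. Bresch and Desjardins \cite{BD} use viscosities which vanish in vacuum and are tied by an algebraic relation, together with a cold pressure near vacuum. See also \cite{GX} for such viscosities, and \cite{NNS} for the perfect gas with a viscosity of higher order. Large strong solutions of planar models were recently obtained in \cite{LS}.

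We know of no published large-data existence theorem for \eqref{main}--\eqref{stress} in three dimensions, even for $\cA(D)=2\mu D$.

\subsection{Main results}

We consider initial data such that $\theta_0>0$ and
\begin{equation}\label{data}
0\le\vr_0\in L^{\beta r'}(\Omega),\qquad \int_\Omega\vr_0>0,\qquad
\vr_0\big(|u_0|^2+\theta_0+|\log\theta_0|\big)\in L^1(\Omega),
\end{equation}
where $r'=r/(r-1)$. The following notion is modelled on the variational solutions of \cite{Fe}, with equality in the total energy balance.

\begin{definition}\label{Def}
A weak solution of \eqref{main}--\eqref{stress} consists of functions
\[
0\le\vr\in L^\infty(0,T;L^{\beta r'})\cap C([0,T];L^1),\qquad u\in L^r(0,T;W^{1,r}_0),\qquad \theta>0,\qquad \mA\in L^{r'}(Q)
\]
such that \eqref{stress} holds a.e.\ in $Q$, the functions $\mS$, $\mS:\D u$, $\vr\theta u$, $\vr\theta\ddiv u$, $\cK(\theta)$ belong to $L^1(Q)$, and:
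\begin{enumerate}
\item For all $\phi\in C_c^\infty([0,T)\times\overline\Omega)$ and $\varphi\in C_c^\infty([0,T)\times\Omega)^d$,
\begin{gather*}
\int_Q\vr(\partial_t\phi+u\cdot\nabla\phi)+\int_\Omega\vr_0\phi(0)=0,\\
\int_Q\vr u\cdot\partial_t\varphi+(\vr u\otimes u+\vr\theta\,\I-\mS):\nabla\varphi+\int_\Omega\vr_0u_0\cdot\varphi(0)=0 .
\end{gather*}
\item There is a measure $\mathfrak m\ge0$ on $[0,T)\times\overline\Omega$ such that, for all $\phi$ as above with $\partial_n\phi=0$,
\begin{equation}\label{thermal}
\int_Q c_v\vr\theta(\partial_t\phi+u\cdot\nabla\phi)+\cK(\theta)\Delta\phi+(\mS:\D u-\vr\theta\ddiv u)\phi
+c_v\int_\Omega\vr_0\theta_0\phi(0)=-\int\phi\,\dd\mathfrak m .
\end{equation}
\item For a.e.\ $t\in(0,T)$,
\begin{equation}\label{total}
\int_\Omega\Big(\frac12\vr|u|^2+c_v\vr\theta\Big)(t)=\int_\Omega\Big(\frac12\vr_0|u_0|^2+c_v\vr_0\theta_0\Big).
\end{equation}
\end{enumerate}
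\end{definition}

The continuity equation then holds in the renormalized sense, by Lemma \ref{renorm}. For a smooth solution, \eqref{total} and the kinetic energy balance force $\mathfrak m=0$.

\begin{theorem}\label{th1}
Let $d\in\{2,3\}$ and $r\ge2$, and assume \eqref{growth}--\eqref{kappa}. For every $T>0$ and all data satisfying \eqref{data}, problem \eqref{main}--\eqref{stress} has a weak solution.
\end{theorem}

The second theorem describes the measure $\mathfrak m$.

\begin{theorem}\label{th2}
For the solution constructed in Theorem \ref{th1}, $\mathfrak m$ is concentrated on $\mathcal T\times\overline\Omega$, where $\mathcal T\subset(0,T)$ has Lebesgue measure zero. If $r\ge3$, then $\mathfrak m=0$, and all three equations of \eqref{main} hold in the sense of distributions.
\end{theorem}

\begin{remark}
The growth of $\zeta$ at high density is essential to the proof. We make no claim for bounded bulk viscosity, for $r<2$, or for viscosities which depend on the temperature. The constitutive law \eqref{stress} is obtained everywhere, including the vacuum. As in \cite{Fe}, the temperature in the vacuum is recovered from the limit of $\cK(\theta)$.
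\end{remark}

\subsection{Main ideas of the proof}

The bulk viscosity gives integrability of the density, as in \cite{VK}. It also makes the work $\vr\theta\ddiv u$ a term of lower order. The difficulty is that an approximating sequence may oscillate in the density and in the velocity gradient, and the stress is nonlinear in both. There is no effective viscous flux. We treat the gas $\{\vr>0\}$ first and the vacuum afterwards.

Let $\Sigma=\mS-\vr\theta\,\I$, and let $\av{\cdot}$ denote the mean with respect to the Young measure of the sequence. We do not try to identify the flux $\mS u$. Instead we blow up, in the spirit of \cite{FM}, at a typical point of the gas, and compare the sequence with an affine velocity field. At such a point the defect of the flux is negligible, and we obtain
\begin{equation}\label{idea}
\av{\Sigma:\D u}\le\av{\Sigma}:\D u\qquad\text{a.e.\ on }\{\vr>0\}.
\end{equation}
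This inequality replaces the energy comparison of \cite{BS}.

The sign in \eqref{idea} is not enough, because $\zeta$ oscillates. However, \eqref{idea} implies that $\delta=\av{\vr^\beta}-\vr^\beta$ satisfies $\partial_t\delta+u\cdot\nabla\delta\le\lambda\delta$, with $\lambda$ integrable wherever $\vr$ is bounded above and below. Renormalization then gives $\delta=0$. A similar way of closing an inequality for a defect was used by Masmoudi \cite{Mas} for polymeric flows.

To identify the stress in the vacuum we need the kinetic energy balance of the limit at almost every time $t_0$. The field $u(t_0)$ is not an admissible test function at nearby times, since the weight $\zeta(\vr)$ moves. We use instead a field which equals $u(t_0)$ at time $t_0$ and whose \emph{divergence} is carried by the flow, with a damping similar to that of the weights in \cite{BJ}. The same test function gives Theorem \ref{th2}.

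Section \ref{S2} contains the proof of Theorem \ref{th1}, and Section \ref{S3} that of Theorem \ref{th2}. The approximate problem is solved in Appendix \ref{AppA}. Appendix \ref{AppB} collects the tools.

\section{Proof of Theorem \ref{th1}}\label{S2}

We write $y=\ddiv u$ and $y_n=\ddiv u_n$. We abbreviate $L^p(0,T;X)$ to $L^p_tX$ and denote by $\|\cdot\|_p$ the norm of $L^p(\Omega)$. ``Bounded in $L^{1+}$'' means bounded in $L^p(Q)$ for some $p>1$. We use only the three-dimensional Sobolev embeddings, which also hold for $d=2$. Subsequences are not relabelled.

\subsection{Approximate problems}

Put $R=\max\{r,\frac{15\beta}{3+5\beta}\}$. Then
\begin{equation}\label{R}
\tfrac52<R<\beta+1,\qquad W^{1,R}\subset L^{5\beta},\qquad\text{and either }R=r\text{ or }R<3 .
\end{equation}
For $\alpha\in(0,1)$, the operator $A\mapsto\cA^{-1}(A)+\alpha|A|^{r'-2}A$ is maximal monotone, strictly monotone and coercive. Its inverse $A_\alpha$ is therefore a continuous monotone function, and $A_\alpha(0)=0$. By definition and by \eqref{growth}, $A=A_\alpha(D)$ satisfies
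\begin{equation}\label{Yosida}
A\in\cA\big(D-\alpha|A|^{r'-2}A\big),\qquad A:D\ge c\big(|D|^r+|A|^{r'}\big)-C,
\end{equation}
with constants independent of $\alpha$. As in \cite{BS} we add a small power-law term, and set
\[
\mT_\alpha(D)=A_\alpha(D)+\alpha|D|^{R-2}D .
\]

Let $V_N$ be increasing finite-dimensional subspaces of $C_c^\infty(\Omega)^d$ whose union is dense in it for the $C^1$ norm. Choose $u_{0,\alpha}\in\bigcup V_N$ tending to $u_0$ in $L^2(\vr_0\dd x)$ as $\alpha\to0$. Choose $\theta_{0,\alpha}$ such that $\theta_{0,\alpha}\to\theta_0$ and $\log\theta_{0,\alpha}\to\log\theta_0$ in $L^1(\vr_0\dd x)$. Then choose $\vr_{0,\alpha}$ so close to $\vr_0$ that
\[
\|\vr_{0,\alpha}-\vr_0\|_{\beta r'}\,\big\|1+|u_{0,\alpha}|^2+\theta_{0,\alpha}+|\log\theta_{0,\alpha}|\big\|_\infty\to0 .
\]
The functions $\vr_{0,\alpha}$ and $\theta_{0,\alpha}$ are taken smooth, positive and constant near $\partial\Omega$.

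For $\eps\in(0,1)$ and $N$ so large that $u_{0,\alpha}\in V_N$, we look for $\vr$, $\theta$ and $u\in C^1([0,T];V_N)$ with these initial values, with $\partial_n\vr=\partial_n\theta=0$, and such that
\begin{equation}\label{Gal}
\left\{
\begin{aligned}
&\partial_t\vr+\ddiv J=0,\qquad J=\vr u-\eps\nabla\vr,\\
&\frac{\dd}{\dd t}\int_\Omega\vr u\cdot w=\int_\Omega(u\otimes J-\Sigma):\nabla w\qquad\text{for all }w\in V_N,\\
&c_v\big(\partial_t(\vr\theta)+\ddiv(\theta J)\big)-\Delta\cK(\theta)=\Sigma:\D u .
\end{aligned}
\right.
\end{equation}
Here
\[
\Sigma=\mT_\alpha(\D u)+P\,\I,\qquad P=\zeta(\vr)y-\vr\theta,\qquad
\Phi:=\mT_\alpha(\D u):\D u+\zeta(\vr)y^2\ge0,
\]
so that $\Sigma:\D u=\Phi-\vr\theta y$. In Appendix \ref{AppA} we show that \eqref{Gal} has a strong solution with $\vr$ and $\theta$ bounded above and away from zero. We call it a \emph{Galerkin solution} with parameters $(N,\eps,\alpha)$. It satisfies
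\begin{equation}\label{kin}
\frac{\dd}{\dd t}\int_\Omega e=-\int_\Omega\Sigma:\D u,\qquad e=\tfrac12\vr|u|^2,
\end{equation}
and, for every $H\in C^2(0,\infty)$,
\begin{equation}\label{renT}
c_v\big(\partial_t(\vr H(\theta))+\ddiv(H(\theta)J)\big)-\ddiv\big(H'\kappa\nabla\theta\big)=H'\,(\Phi-\vr\theta y)-H''\kappa|\nabla\theta|^2 .
\end{equation}
The local form of \eqref{kin} fails at this level. We denote its residual by
\[
\mathrm{Res}=\partial_te+\ddiv(eu-\Sigma u)+\Sigma:\D u .
\]

\subsection{Uniform estimates}

By \eqref{kappa} we can fix $\sigma$ with $\max\{\frac43,b+\frac12\}<\sigma<b+1$. Put $z=\min\{\vr,1\}\,\theta$.

\begin{lemma}\label{unif}
Galerkin solutions satisfy, with $C$ independent of $(N,\eps,\alpha)$,
\begin{gather}
\sup_t\int_\Omega\vr^\beta+\vr|u|^2+\vr\theta\le C,\label{e1}\\
\int_Q|\nabla u|^r+|A_\alpha(\D u)|^{r'}+\alpha|\nabla u|^R+\zeta(\vr)y^2+\eps\Big(1+\frac1\vr\Big)|\nabla\vr|^2\le C,\label{e2}\\
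\|\log\theta\|_{L^2_tH^1}+\|(1+\theta)^{\sigma/2}\|_{L^2_tH^1}+\|\sqrt\kappa\,\nabla\log\theta\|_{L^2(Q)}+\|z\|_{L^{\sigma+2/3}(Q)}\le C.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
The mass and the total energy are conserved. From \eqref{renT} with $H=\log$ and the density equation,
\[
\frac{\dd}{\dd t}\int_\Omega\vr(c_v\log\theta-\log\vr)=\int_\Omega\frac\Phi\theta+\kappa|\nabla\log\theta|^2+\eps\frac{|\nabla\vr|^2}{\vr}.
\]
Since $\log\theta\le\theta$, the right-hand side is bounded in $L^1(0,T)$, and $\vr|\log\vr|+\vr|\log\theta|$ is bounded in $L^\infty_tL^1$. Hence at each time $|\log\theta|\le C$ on a set of measure at least $c>0$. Poincar\'e's inequality therefore applies to functions of $\theta$ with uniform constants.

Let $W=1+\int_Q\vr\theta|y|$. By \eqref{kin}, $\int_Q\Phi\le CW$. From \eqref{renT} with $H'=(1+\theta)^{\sigma-b-1}$ and $H(0)=0$ we get $\|(1+\theta)^{\sigma/2}\|^2_{L^2_tH^1}\le CW$. Thus
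\[
\int_Qz^{\sigma+2/3}\le\int_0^T\|z\|_1^{2/3}\|\theta\|_{3\sigma}^\sigma\le CW .
\]
Moreover $\max\{1,\vr\}^2y^2\le C(1+\Phi)$. Since $\sigma+\frac23>2$, we find
\[
W\le1+\|z\|_{L^2(Q)}\|\max\{1,\vr\}y\|_{L^2(Q)}\le CW^{\frac1{\sigma+2/3}+\frac12},
\]
and the exponent is less than one. So $W\le C$, and Korn's inequality gives the bounds on $\nabla u$. Finally, for $m=\beta$ and then for $m=2$ we use
\[
\frac{\dd}{\dd t}\int_\Omega\frac{\vr^m}{m-1}+\eps m\int_\Omega\vr^{m-2}|\nabla\vr|^2=-\int_\Omega\vr^my\le\int_\Omega(1+\vr^\beta)(1+y^2)
\]
and Gronwall's lemma.
\end{proof}

We record some consequences. The fields $\vr u$ and $J$ are bounded in $L^2(Q)$, and $\vr u$ is bounded in $L^\infty_tL^{3/2}$. Writing $\vr\theta=z\max\{1,\vr\}$, we see that $\vr\theta$ is bounded in $L^2_tL^{6/5}$ and that the first two of the functions
\begin{equation}\label{plus}
\vr\theta u,\qquad\vr\theta y,\qquad\vr|u|^3
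\end{equation}
are bounded in $L^{1+}$. So is the third: write $\vr|u|^3=(\vr|u|^2)^\tau\vr^{1-\tau}|u|^{3-2\tau}$ with $\tau$ slightly larger than $\frac12$, and use $\beta>3$. We also have
\begin{equation}\label{Pbound}
\int_Q\frac{P^2}{1+\vr^\beta}\le C\int_Q\zeta(\vr)y^2+z^2\le C .
\end{equation}

\begin{lemma}\label{gas}
Let $(\vr_n,u_n,\theta_n)$ be Galerkin solutions with $N_n\to\infty$. Along a subsequence,
\[
\vr_n\to\vr\ \text{ in }C([0,T];(H^1)^*),\qquad u_n\rightharpoonup u\ \text{ in }L^r_tW^{1,r}_0,\qquad \vr_n|u_n-u|^2\to0\ \text{ in }L^1(Q).
\]
On $G=\{\vr>0\}$ we have $u_n\to u$ and $\theta_n\to\theta$ in measure, for some $\theta\in L^1(G)$. On $Q\setminus G$ we have $\vr_n\to0$ in $L^1$.
\end{lemma}

\begin{proof}
The assertions on $\vr_n$ follow from \eqref{e1}, the bound on $J$ and $\vr_n\ge0$. Let $v_n$ be either $u_n$ or $\theta_n/(1+\theta_n)$. Then $v_n\rightharpoonup v$ in $L^2_tH^1$, and so $\vr_nv_n\rightharpoonup\vr v$.

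The sequence $\vr_nv_n$ is bounded in $L^\infty_tL^{3/2}$. By \eqref{Gal}, \eqref{renT} and Lemma \ref{unif}, $\int_\Omega\vr_nv_n\cdot w$ is bounded in $W^{1,1}(0,T)$ for each $w$ in a dense subset of $L^3$. Since $L^{3/2}$ embeds compactly in $(H^1)^*$, it follows that $\vr_nv_n\to\vr v$ in $L^2_t(H^1)^*$. Expanding the square gives $\int_Q\vr_n|v_n-v|^2\to0$.

The functions $\min\{|v_n-v|,1\}$ are bounded in $L^2_tH^1$, so we may replace $\vr_n$ by $\vr$ and get $\int_Q\vr\min\{|v_n-v|,1\}\to0$. The limit of $\theta_n$ is integrable by \eqref{e3}.
\end{proof}

Until $\theta$ is defined in the vacuum, $\vr\theta$ is understood to be zero there.

\subsection{Compactness of the density}

\begin{definition}\label{adm}
Consider Galerkin solutions with $N_n\to\infty$ and $\eps_n\to0$. Assume either that $\alpha_n$ is constant, and put $s=R$, or that $\alpha_n\to0$, and put $s=r$. The sequence is \emph{admissible} if:
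\begin{enumerate}
\item[(i)] $\vr_n^\beta(1+|u_n|^2)$ is equi-integrable in $Q$.
\item[(ii)] There are finite exponents $q\ge\max\{6,s\}$ with $\frac1q\ge\frac1s-\frac13$, and $k\ge\beta\big(1+\frac{16}{5(q-2)}\big)$, such that
\[
\limsup_n\int_I\int_\Omega\min\{\vr_n,M\}^k\le C|I|
\]
for all $M>0$ and all intervals $I\subset(0,T)$, with $C$ independent of $M$ and $I$.
\item[(iii)] $\mathrm{Res}_n\to0$ in $H^{-5}(Q)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{comp}
Along a subsequence of an admissible sequence, $\vr_n\to\vr$ in $L^\beta(Q)$ and $\vr_n^\beta|u_n|^2\to\vr^\beta|u|^2$ in $L^1(Q)$. Moreover $\vr\in L^\infty_tL^k$, and
\begin{equation}\label{lim}
\partial_t\vr+\ddiv(\vr u)=0,\qquad\partial_t(\vr u)+\ddiv(\vr u\otimes u)=\ddiv\bS
\end{equation}
hold weakly, with the limiting initial data. Here $\bS=\overline{\mT}+(\zeta(\vr)y-\vr\theta)\I$, and $\overline\mT$ is the weak limit of $\mT_{\alpha_n}(\D u_n)$.
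\end{proposition}

\begin{proof}
\underline{First step: weak limits.}
Let $(X,\Theta,\mathsf D,\mathsf T)$ be the variables of the Young measure generated by $(\vr_n,\theta_n,\D u_n,\mT_{\alpha_n}(\D u_n))$, and let $\av\cdot$ be the mean. Put $Y=\tr\mathsf D$ and $\mathsf P=\zeta(X)Y-X\Theta$. By Lemma \ref{gas}, $\Theta=\theta$ on $G$ and $X=0$ off $G$. By (ii), $\av{X^k}\in L^\infty_tL^1$.

The pair $(\mathsf D,\mathsf T)$ lies on a monotone graph which satisfies \eqref{growth} with exponent $s$. This is the graph of $\mT_\alpha$ if $\alpha_n=\alpha$. If $\alpha_n\to0$ it is the graph of $\cA$, by \eqref{Yosida} and \eqref{e2}.

By (i) and \eqref{Pbound}, $P_n$ is equi-integrable. Hence \eqref{lim} holds with $\bS=\av{\mathsf T}+\av{\mathsf P}\I$, where
\begin{equation}\label{f}
\av{\mathsf T}\in L^{s'}(Q),\qquad|\av{\mathsf P}|\le f\,\av{1+X^\beta}^{1/2}\quad\text{for some }f\in L^2(Q).
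\end{equation}
Since $\Phi_n\ge0$ and $\vr_n\theta_ny_n$ is equi-integrable, the limit measure of $\Sigma_n:\D u_n$ is bounded below by
\[
\cW:=\av{\mathsf T:\mathsf D+\mathsf PY}\in L^1(Q).
\]
The sequences $e_nu_n$ and $(P_n-\zeta(0)y_n)u_n$ are equi-integrable by (i) and \eqref{plus}, and they tend to zero in measure off $G$. Their weak limits are therefore $eu$ and $(\av{\mathsf P}-\zeta(0)y)u$, where $e=\frac12\vr|u|^2$. Thus (iii) yields
\begin{equation}\label{loc}
\partial_te+\ddiv(eu-\bS u-F)+\cW\le0\qquad\text{in }\mathcal D'(Q),
\end{equation}
where the vector measure $F$ is the limit of $\big(\mT_{\alpha_n}(\D u_n)+\zeta(0)y_n\I\big)(u_n-u)$.

We note that $F$ is a sum of at most two limits of products $B_nv_n$ such that, for some $p\ge2$,
\begin{equation}\label{Fstruct}
B_n\text{ is bounded in }L^{p'}(Q),\qquad v_n\text{ is bounded in }L^p_tW^{1,p},\qquad\vr_nv_n\to0\text{ in }L^p_tL^1 .
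\end{equation}
Indeed, we take $v_n=u_n-u$ and $p=s$. If $\alpha_n\to0$, we treat the regularizing term separately, with $v_n=\alpha_n^{1/R}u_n$ and $p=R$. The last property in \eqref{Fstruct} follows from Lemma \ref{gas}, from $\|\vr_nu_n\|_1\le C$ and from dominated convergence.

Finally, for $m\ge\beta$ and $M\ge1$, let $\psi_{m,M}(\xi)$ equal $\xi^m$ on $[0,M]$ and be continued by its tangent line. This function is convex, so the density equation gives
\begin{equation}\label{psi}
\partial_t\av{\psi_{m,M}(X)}+\ddiv\big(\av{\psi_{m,M}(X)}u\big)+(m-1)\av{\min\{X,M\}^mY}\le0 .
\end{equation}
This holds up to the boundary, with the initial value $\psi_{m,M}(\vr(0))$.

\medskip
\underline{Second step: the density near a typical point of the gas.}
For $(t_0,x_0)\in G$ put $I_\ell=(t_0-\ell^2,t_0+\ell^2)$, $B_\ell=B(x_0,\ell)$ and $Q_\ell=I_\ell\times B_\ell$. Almost every point is a Lebesgue point, with respect to these cylinders, of the finitely many functions used below. At almost every point, moreover, each of the finite measures used below gives mass $O(\ell^{d+2})$ to $\overline{Q_\ell}$. We fix such a point and put $\hat\vr=\vr(t_0,x_0)>0$. Up to the end of the fourth step, constants may depend on the point but not on $\ell$.

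The rescaled density $\vr^\ell(t,x)=\vr(t_0+\ell^2t,x_0+\ell x)$ tends to $\hat\vr$ in $L^2$ of the unit cylinder. Its time derivative $-\ell\ddiv(\vr u)^\ell$ tends to zero in $L^2_tH^{-1}$. Hence, with $B$ the unit ball,
\begin{equation}\label{H-1}
\sup_{|t|\le1}\|\vr^\ell(t)-\hat\vr\|_{H^{-1}(B)}\to0\qquad(\ell\to0).
\end{equation}

Let $m=\beta q/(q-2)$. We claim that
\begin{equation}\label{supm}
\esssup_{t\in I_\ell}\fint_{B_\ell}\av{X^m}\le C .
\end{equation}
The condition on $k$ in (ii) implies $k\ge mq'$ and $10m\le7k+3\beta$. The first inequality gives $\av{X^m}|u|\in L^1(Q)$. Define $M$ by $M^{k-m}=\ell^{-3}$. The second inequality gives $M^{m-(k+\beta)/2}\le\ell^{-2}$, and so
\[
\ell^2\av{\min\{X,M\}^m|Y|}\le\av{(1+X^{(k+\beta)/2})|Y|}\le\av{|Y|+X^k+X^\beta Y^2}\in L^1(Q).
\]
Testing \eqref{psi} with a cut-off adapted to $Q_{2\ell}$, we get
\[
\esssup_{I_\ell}\fint_{B_\ell}\av{\psi_{m,M}(X)}\le C\fint_{Q_{2\ell}}\av{X^m}(1+\ell|u|)+\av{|Y|+X^k+X^\beta Y^2}\le C .
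\]
Since $X^m\le\psi_{m,M}(X)+\ell^3X^k$ and $\av{X^k}\in L^\infty_tL^1$, this proves \eqref{supm}.

\medskip
\underline{Third step: the defect of the flux is negligible.}
We show that
\begin{equation}\label{Fsmall}
|F|(Q_\ell)=o(\ell^{d+3}).
\end{equation}
Let $\eta>0$ and $p\ge2$. On the unit ball, by compactness, $\|v\|_{L^p}\le\eta\|\nabla v\|_{L^p}+C_\eta\|v\|_{H^{-3}}$. For any $g\in L^2$, writing $\hat\vr v=gv+(\hat\vr-g)v$ and using $H^3_0\subset C^1$, we have
\[
\hat\vr\,\|v\|_{H^{-3}}\le C\|gv\|_{L^1}+C\|g-\hat\vr\|_{H^{-1}}\|v\|_{H^1}.
\]
We take for $g$ the rescaled $\vr_n(t)$. By \eqref{H-1} and Lemma \ref{gas}, the last term can be absorbed if $\ell\le\ell(\eta)$ and $n\ge n(\ell,\eta)$. Scaling back, we obtain for all $t\in I_\ell$ and all $v$
\[
\|v\|_{L^p(B_\ell)}\le4\eta\ell\,\|\nabla v\|_{L^p(B_\ell)}+C(\eta,\ell)\|\vr_n(t)v\|_{L^1(B_\ell)} .
\]
For a product as in \eqref{Fstruct} this gives
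\[
\limsup_n\int_{Q_\ell}|B_n||v_n|\le4\eta\ell\,\limsup_n\int_{Q_\ell}|B_n|^{p'}+|\nabla v_n|^p\le C\eta\,\ell^{d+3}.
\]
In the last inequality we used the limit measure of $|B_n|^{p'}+|\nabla v_n|^p$, so $C$ does not depend on $\eta$. This proves \eqref{Fsmall}.

\medskip
\underline{Fourth step: the pointwise energy inequality.}
We prove that
\begin{equation}\label{point}
\cW\le\bS:\D u\qquad\text{a.e.\ on }G .
\end{equation}
Let $\phi(x)=\ell^{-d}\chi^2((x-x_0)/\ell)$, where $\chi\in C_c^\infty(B)$ and $\int\chi^2=1$. Put
\[
L=\nabla u(t_0,x_0),\qquad U=c(t)+L(x-x_0),\qquad v=u-U,
\]
where $c(t)$ is determined by $\int\phi\vr v\,\dd x=0$.

By \eqref{H-1}, $\int\phi\vr\,\dd x\to\hat\vr$ uniformly on $I_\ell$. The function $\int\phi\vr u\,\dd x$ has bounded mean on $I_\ell$, and by \eqref{lim} its derivative has norm $O(\ell)$ in $L^1(I_\ell)$. Therefore $c\in W^{1,1}(I_\ell)$ and $|U|\le C$ on $Q_\ell$. By \eqref{supm}, $\fint_{B_\ell}\vr^3\le C$. The Sobolev--Poincar\'e inequality then gives
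\begin{equation}\label{SP}
\Big(\fint_{B_\ell}|v|^q\Big)^{1/q}\le C\ell\,a(t),\qquad a(t)=\Big(\fint_{B_\ell}|\nabla u-L|^s\Big)^{1/s},\qquad\fint_{I_\ell}a^s\to0 .
\end{equation}

We test \eqref{loc} with $\phi$, the momentum equation with $-\phi U$ and the continuity equation with $\frac12\phi|U|^2$, and add. The term containing $c'(t)$ vanishes by the choice of $c$. For $\mathcal E(t)=\frac12\int\phi\vr|v|^2$ we obtain, in $\mathcal D'(I_\ell)$,
\begin{equation}\label{rel}
\mathcal E'+\int\phi\,(\cW-\bS:L)\le-\int\phi\vr\,v\cdot Lu+\int\Big(\frac12\vr|v|^2u-\bS v-F\Big)\cdot\nabla\phi .
\end{equation}
By \eqref{f}, \eqref{supm}, \eqref{SP} and H\"older's inequality, noting that $\frac12+\frac{\beta}{2m}+\frac1q=1$,
\begin{align*}
\int|\bS||v||\nabla\phi|&\le Ca\,\Big[\Big(\fint_{B_\ell}|\av{\mathsf T}|^{s'}\Big)^{1/s'}+\Big(\fint_{B_\ell}f^2\Big)^{1/2}\Big],\\
\int\phi\vr|v||u|+\vr|v|^2|U||\nabla\phi|&\le C\ell\,(a+a^2),\\
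\int\vr|v|^3|\nabla\phi|&\le\frac C\ell\,\mathcal E^{1/2}\Big(\fint_{B_\ell}\vr|v|^4\Big)^{1/2}\le C\ell\,a^2\mathcal E^{1/2}.
\end{align*}
Also $\mathcal E\le C\ell^2a^2$. We can therefore choose a Lebesgue point $t_1\in(t_0-\ell^2,t_0)$ of $\mathcal E$ with $\mathcal E(t_1)=o(\ell^2)$.

Let $\mathcal E^*<\infty$ be the essential supremum of $\mathcal E$ on $(t_1,t_0+\ell^2)$. Integrating \eqref{rel} and using \eqref{Fsmall}, we find for a.e.\ $t$ in this interval
\[
\mathcal E(t)+\int_{t_1}^t\int\phi\,(\cW-\bS:L)\le o(\ell^2)\big(1+\sqrt{\mathcal E^*}\big).
\]
The double integral is $O(\ell^2)$, so $\mathcal E^*\le C$. We let $t\to t_0+\ell^2$, divide by $t-t_1\ge\ell^2$ and let $\ell\to0$. This gives \eqref{point} at $(t_0,x_0)$.

\medskip
\underline{Fifth step: strong convergence of the density.}
Put
\[
\delta=\av{X^\beta}-\vr^\beta,\qquad Z=Y-y,\qquad\mathcal J=\av{|X^\beta-\vr^\beta|\,|Z|}.
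\]
These means are finite almost everywhere. We claim that for every $\Lambda>1$
\begin{equation}\label{linear}
\mathcal J\le C_\Lambda\big(1+\theta+|\D u|^{s/2}\big)\,\delta\qquad\text{a.e.\ on }\{\Lambda^{-1}\le\vr\le\Lambda\}.
\end{equation}

Fix a point of this set, and choose $T_0$ such that $(\D u,T_0)$ lies on the graph of the first step. Let $\mathsf R=(\mathsf T-T_0):(\mathsf D-\D u)\ge0$. The growth conditions and $s\ge2$ give
\begin{equation}\label{Zc}
Z^2\le C\big(\mathsf R+1+|\D u|^s\big).
\end{equation}
Since $\av{\mathsf D}=\D u$, inequality \eqref{point} can be rewritten as
\begin{equation}\label{Nest}
\mathcal N:=\av{\mathsf R+\zeta(X)Z^2}\le\big\langle\big(\theta(X-\vr)-y(\zeta(X)-\zeta(\vr))\big)Z\big\rangle\le C_\Lambda(\theta+|y|)\,\mathcal J ,
\end{equation}
where we used \eqref{bulk} in the last inequality.

Next, $\delta=\av{X^\beta-\vr^\beta-\beta\vr^{\beta-1}(X-\vr)}\ge c\,\av{(X-\vr)^2(X+\vr)^{\beta-2}}$. In particular $\av{\mathbf 1_{X<\vr/2}}\le C_\Lambda\delta$. We apply the Cauchy--Schwarz inequality, and then use $\zeta(X)\ge cX^\beta$ where $X\ge\vr/2$ and \eqref{Zc} where $X<\vr/2$:
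\[
\mathcal J^2\le C\delta\,\av{(X+\vr)^\beta Z^2}\le C_\Lambda\,\delta\,\big(\mathcal N+(1+|\D u|^s)\delta\big).
\]
Together with \eqref{Nest}, this proves \eqref{linear}.

Now let $\delta_M=\av{\psi_{\beta,M}(X)}-\psi_{\beta,M}(\vr)\ge0$, which belongs to $L^2(Q)$. By \eqref{psi} and Lemma \ref{renorm},
\[
\partial_t\delta_M+\ddiv(\delta_Mu)\le g_M:=(\beta-1)\big(\min\{\vr,M\}^\beta y-\av{\min\{X,M\}^\beta Y}\big),\qquad\delta_M(0)=0 .
\]
As $M\to\infty$, we have a.e.\ $\delta_M\to\delta$ and $g_M\to-(\beta-1)\big(\delta y+\av{(X^\beta-\vr^\beta)Z}\big)$. On $\{\vr\le\Lambda\}$, $g_M$ is dominated by a multiple of $\av{X^\beta|Y|}+|y|\in L^1(Q)$.

We apply Lemma \ref{renorm} to $h(\vr)\,\delta_M/(\delta_M+\eta)$, where $\eta>0$ and $0\le h\in C_c^1(0,\infty)$, and let $M\to\infty$. For a.e.\ $t$ this gives
\[
\int_\Omega h(\vr)\frac{\delta}{\delta+\eta}(t)\le\beta\int_Qh(\vr)\frac{\eta\,(\delta|y|+\mathcal J)}{(\delta+\eta)^2}+\int_Q|h(\vr)-\vr h'(\vr)|\,|y| .
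\]
By \eqref{linear} and dominated convergence, the first term on the right tends to zero with $\eta$.

We then take $h(\vr)=\vr\chi_\Lambda(\vr)$, where $\chi_\Lambda$ is a cut-off equal to one on $[2/\Lambda,\Lambda/2]$, supported in $[1/\Lambda,\Lambda]$, with $|\vr\chi_\Lambda'|\le C$. Since $\vr y\in L^1(Q)$, the last term tends to zero as $\Lambda\to\infty$. Hence $\delta=0$ on $G$, and $X=\vr$ a.e.\ in $Q$. So $\vr_n\to\vr$ in measure, and the proposition follows from (i) and Lemma \ref{gas}.
\end{proof}

\subsection{Limit passage with $N\to\infty$ and $\eps\to0$}

These two limits serve only to select an admissible sequence of Galerkin solutions with $\alpha_n\to0$. We pass to the limit in the temperature equation once, at the very end.

\begin{lemma}\label{level1}
For each fixed $\alpha$ there is an admissible sequence with $\alpha_n=\alpha$.
\end{lemma}

\begin{proof}
\underline{First step: $N\to\infty$ with $\eps$ fixed.}
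The velocities $u_N$ are bounded in $L^R_tW^{1,R}_0$. For $w=\vr_N$ and for $w=1/\vr_N$, the density equation gives
\[
\frac{\dd}{\dd t}\int_\Omega w^p+2\eps\int_\Omega|\nabla w^{p/2}|^2\le(p+1)\int_\Omega|y_N|w^p,\qquad p\ge2 .
\]
Since $R>\frac52\ge\frac{d+2}2$, Moser's iteration bounds $\vr_N$ and $1/\vr_N$ in $L^\infty(Q)$. Hence $u_N$ is bounded in $L^\infty_tL^2$, and by interpolation in $L^{25/6}(Q)$.

We test the density equation with $-\Delta\vr_N$ and use $\|u\cdot\nabla\vr\|_2\le\|u\|_{15}\|\nabla\vr\|_2^{4/5}\|\nabla\vr\|_6^{1/5}$. As $u_N$ is bounded in $L^{5/2}_tL^{15}$, Gronwall's lemma bounds $\vr_N$ in $L^\infty_tH^1\cap L^2_tH^2$. Thus $J_N$ is bounded in $L^{10/3}(Q)$ and $\partial_t\vr_N$ in $L^2(Q)$.

The limit $(\vr,u,\theta)=(\vr^\eps,u^\eps,\theta^\eps)$ has no vacuum. So $\vr_N\to\vr$ a.e., and Lemma \ref{gas} gives $u_N\to u$ in $L^4(Q)$ and $\theta_N\to\theta$ in $L^2(Q)$. If $\bS$ is the weak limit of $\Sigma_N$, then
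\begin{equation}\label{momeps}
\partial_t\vr+\ddiv J=0,\qquad\partial_t(\vr u)=\ddiv(\bS-u\otimes J)\in L^{R'}_tW^{-1,R'} .
\end{equation}
For the values at any two times we have
\[
u_1\cdot(\vr_2u_2-\vr_1u_1)\le e_2-e_1+\tfrac12|u_1|^2(\vr_2-\vr_1).
\]
We apply this to the forward and to the backward difference quotients, and get two opposite inequalities. For $\phi\in C_c^\infty((0,T)\times\overline\Omega)$ they give
\begin{equation}\label{loceps}
\int_Qe\,\partial_t\phi+\Big(\frac12|u|^2J-\bS u\Big)\cdot\nabla\phi-\phi\,\bS:\D u=0 .
\end{equation}

Comparing \eqref{loceps} with \eqref{kin}, we see that $\int_Q\phi\,\Sigma_N:\D u_N\to\int_Q\phi\,\bS:\D u$ when $\phi=\phi(t)$. The tensor $\mT_\alpha(\D u)+(\zeta(\vr_N)y-\vr_N\theta_N)\I$ converges strongly in $L^{R'}(Q)$. By monotonicity, $\alpha\int_Q\phi|\D u_N-\D u|^R\to0$. Hence all the fields in $\mathrm{Res}_N$ converge in $L^1_{\rm loc}(Q)$, and \eqref{loceps} gives
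\[
\mathrm{Res}_N\to\tfrac\eps2\ddiv(|u|^2\nabla\vr).
\]
This convergence holds in $H^{-5}(Q)$, because the fields are bounded in $L^1(Q)$ and $H^5_0(Q)$ embeds compactly in $C^1(\overline Q)$.

\medskip
\underline{Second step: bounds independent of $\eps$.}
By \eqref{e1}, $\int_\Omega\vr|u|^4\le C(\int_\Omega\vr|u|^{10})^{1/4}\le C\|u\|_{15}^{5/2}$. With \eqref{e2}, this gives
\[
\big\|\eps|u|^2\nabla\vr\big\|_{L^1(Q)}\le C_\alpha\sqrt\eps .
\]

The function $\Psi(\vr)=\vr\int_1^\vr\zeta(\xi)\xi^{-1}\dd\xi$ is convex, so $\frac{\dd}{\dd t}\int_\Omega\Psi(\vr)\le-\int_\Omega\vr\zeta(\vr)y$. We test \eqref{momeps} with $\varphi=\cB\vr$, where $\cB$ is the operator of Lemma \ref{Bog}. The term $\vr^2\theta$ has a favourable sign, and we obtain
\[
\Big[\int_\Omega\Psi(\vr)-\vr u\cdot\varphi\Big]_0^t\le\int_Q|\vr u||\partial_t\varphi|+\big(|u||J|+|\mT_\alpha(\D u)|\big)|\nabla\varphi|+C|P| .
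\]
Here $\|\partial_t\varphi\|_2\le C\|J\|_2$ and $\|\varphi\|_\infty+\|\nabla\varphi\|_3\le C$. So the right-hand side is at most $C(1+\sup_t\|\vr\|_R)$. Since $\Psi\ge c\vr^{\beta+1}-C$ and $R<\beta+1$, it follows that $\|\vr^\eps\|_{L^\infty_tL^{\beta+1}}\le C_\alpha$. By \eqref{R}, $(\vr^\eps)^\beta(1+|u^\eps|^2)$ is then bounded in $L^{1+}$, uniformly in $\eps$.

Take $\eps_n\to0$. Choose $N_n\ge n$ so large that $\vr_N$ and $\vr_N^\beta(1+|u_N|^2)$ in $L^1(Q)$, and $\mathrm{Res}_N$ in $H^{-5}(Q)$, are within $1/n$ of their limits. This sequence is admissible with $q=5\beta$ and $k=\beta+1$.
\end{proof}

Let $(\vr^\alpha,u^\alpha)$ be the limit which Proposition \ref{comp} provides for this sequence. It solves the continuity equation without diffusion, and this allows a better estimate.

\begin{lemma}\label{VKlem}
With constants independent of $\alpha$, and for all $M\ge1$,
\[
\|\vr^\alpha\|_{L^\infty_tL^{\beta R'}}\le C,\qquad\esssup_t\int_\Omega\min\{\vr^\alpha,M\}^{\beta r'}\le C+C(M)\,\alpha^{1/R}.
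\]
\end{lemma}

\begin{proof}
We drop the index $\alpha$. For $p\in\{r,R\}$ put
\[
a=\frac\beta{p-1}>1,\qquad\vr_M=\min\{\vr,M\},\qquad w=\vr_M^a,\qquad\mathcal Z=1+\esssup_t\int_\Omega\vr^\beta w<\infty .
\]
Since $ap=a+\beta=\beta p'$, we have $\|w\|_p^p=\|\vr_M\|_{\beta p'}^{\beta p'}\le\mathcal Z$.

Let $\Psi(\vr)=\vr\int_1^\vr\zeta(\xi)\min\{\xi,M\}^a\xi^{-2}\dd\xi$. Then $c\vr^\beta w-C\le\Psi\le C(1+\vr^{\beta p'})$, uniformly in $M$. By Lemma \ref{renorm} and an approximation of these functions,
\[
\frac{\dd}{\dd t}\int_\Omega\Psi(\vr)=-\int_\Omega\zeta(\vr)\,y\,w,\qquad|\partial_tw+\ddiv(wu)|\le Cw|y| .
\]

The field $\varphi=\cB w$ belongs to $L^\infty_tW^{1,j}_0$ for all $j<\infty$, and $\partial_t\varphi\in L^2(Q)$. On the other hand $\vr u\in L^2(Q)$, while $\vr u\otimes u$ and $\bS$ lie in $L^{1+}$, because $\vr\in L^\infty_tL^{\beta+1}$. So $\varphi$ is an admissible test function in \eqref{lim}. Dropping $\vr\theta w\ge0$, we get
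\[
\Big[\int_\Omega\Psi(\vr)-\vr u\cdot\varphi\Big]_0^t\le\int_Q\vr|u|\big(|\partial_t\varphi|+|u||\nabla\varphi|\big)+|\overline\mT||\nabla\varphi|+C|\zeta(\vr)y-\vr\theta|\,\|w\|_1 .
\]

The initial terms are bounded by \eqref{data}. The term $\int_\Omega\vr u\cdot\varphi$ and the last term are at most $C\mathcal Z^{1/p}$. By \eqref{e2},
\[
\int_Q|\overline\mT||\nabla\varphi|\le C\mathcal Z^{1/p}+C\alpha^{1/R}\|w\|_{L^\infty_tL^R}.
\]
In the inertial term we split $\vr=\vr_M+(\vr-M)_+$. Since $\beta>3$ and $p\ge2$,
\begin{equation}\label{gam}
\gamma:=\frac1{\beta p'}+\frac1p=\frac1\beta+\frac1{p\beta'}<\frac23 .
\end{equation}
So Lemma \ref{transp} applies to both parts, and
\[
\|\vr_M\|_{\beta p'}\|w\|_p\le\mathcal Z^\gamma,\qquad
\|(\vr-M)_+\|_\beta\|w\|_{p\beta'}\le(M^{-a}\mathcal Z)^{1/\beta}M^{a/\beta}\mathcal Z^{1/(p\beta')}=\mathcal Z^\gamma .
\]
Altogether, $\mathcal Z\le C\mathcal Z^{2/3}+C\alpha^{1/R}\|w\|_{L^\infty_tL^R}$. For $p=R$ this gives $\mathcal Z\le C$, and we let $M\to\infty$. For $p=r$ we use $w\le M^a$.
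\end{proof}

\begin{lemma}\label{level2}
There is an admissible sequence with $\alpha_n\to0$ and $k=\beta r'$.
\end{lemma}

\begin{proof}
The exponents $q=4r-2$ and $k=\beta r'$ satisfy the restrictions in Definition \ref{adm}(ii) with $s=r$. By \eqref{R}, $\frac1{R'}+\frac2q<1$. We write $\vr^\beta|u|^2=(\vr|u|^2)^\tau\vr^{\beta-\tau}|u|^{2-2\tau}$ with $\tau>0$ small. The first bound of Lemma \ref{VKlem} then shows that $(\vr^\alpha)^\beta(1+|u^\alpha|^2)$ is bounded in $L^{1+}$, uniformly in $\alpha$.

Take $\alpha_n\to0$. From the sequence which converges to $(\vr^{\alpha_n},u^{\alpha_n})$ we choose a member with $N\ge n$, $\eps\le1/n$ and $\|\mathrm{Res}\|_{H^{-5}}\le1/n$, for which $\vr$ and $\vr^\beta(1+|u|^2)$ are within $1/n$ of their limits in $L^1(Q)$. Then (i) and (iii) hold, and (ii) follows from the second bound of Lemma \ref{VKlem}.
\end{proof}

\subsection{Limit passage with $\alpha\to0$}

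We apply Proposition \ref{comp} to the sequence of Lemma \ref{level2}, and keep the notation of its proof. With $\mA=\av{\mathsf T}$, the limit satisfies the first item of Definition \ref{Def}. Moreover $\vr\in L^\infty_tL^{\beta r'}\cap C([0,T];L^1)$. By Lemma \ref{gas} and the uniform bounds, $e_n\to e$ and $\vr_n\theta_n\to\vr\theta$ in $L^1(Q)$, which gives \eqref{total}. It remains to prove \eqref{stress} and \eqref{thermal}.

From now on we write
\[
\bS=\mA+f\,(1+\vr^\beta)^{1/2}\,\I,\qquad E(t)=\int_\Omega e(t).
\]
By \eqref{Pbound} and \eqref{e2}, $f$ and $\vr^{\beta/2}y$ belong to $L^2(Q)$. From \eqref{kin} we obtain
\begin{equation}\label{Eupper}
E'\le-\int_\Omega\cW\qquad\text{in }\mathcal D'(0,T).
\end{equation}
Thus $E$ has a representative of bounded variation. We denote its pointwise derivative by $\dot E$.

\begin{lemma}\label{lower}
For a.e.\ $t_0\in(0,T)$ we have $\dot E(t_0)\ge-\int_\Omega(\bS:\D u)(t_0)$.
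\end{lemma}

\begin{proof}
Let $t_0$ be a point of differentiability of $E$ at which $\vr^{\beta/2}y\in L^2(\Omega)$. We also require that $t_0$ be a Lebesgue point of $u\in L^r_tW^{1,r}_0$, of $\mA\in L^{r'}_tL^{r'}$, of $f\in L^2_tL^2$, and of $e,\vr u\in L^1_tL^1$. Put $y_0=y(t_0)$.

\underline{The test function.} For $t>t_0$ we solve
\begin{equation}\label{g}
\partial_tg+\ddiv(gu)=(y-\beta|y|)\,g,\qquad g(t_0)=y_0 ,
\end{equation}
with $u$ and $y_0$ extended by zero. We first truncate $y_0$ at height $j$. Mollifying $u$, solving along characteristics and passing to the weak-$*$ limit, we get a solution $g_j$ with $|g_j|\le j$.

Let $\psi(\vr)=\vr^\beta/(1+\vr^\beta/M)$, so that $0\le\vr\psi'\le\beta\psi$. By Lemma \ref{renorm}, both $w=|g_j|^r$ and $w=\psi(\vr)g_j^2$ satisfy $\partial_tw+\ddiv(wu)\le(1-\beta)|y|w\le0$. We let $M\to\infty$ and then $j\to\infty$. This gives a solution $g$ of \eqref{g}, weakly continuous in $L^r$, such that
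\begin{equation}\label{gb}
\|g(t)\|_r\le\|y_0\|_r,\qquad\|(\vr^{\beta/2}g)(t)\|_2\le\|\vr^{\beta/2}(t_0)\,y_0\|_2 .
\end{equation}
As $t\downarrow t_0$, the first bound and the weak continuity give $g(t)\to y_0$ in $L^r$. The second bound and $\vr\in C([0,T];L^1)$ then give $(\vr^{\beta/2}g)(t)\to\vr^{\beta/2}(t_0)y_0$ in $L^2$.

We define
\[
U(t)=u(t_0)+\cB\big(g(t)-y_0\big),\qquad\text{so that }\ddiv U=g-\fint_\Omega g .
\]
As $t\downarrow t_0$,
\begin{equation}\label{Uconv}
U(t)\to u(t_0)\ \text{ in }W^{1,r}_0,\qquad\big((1+\vr^\beta)^{1/2}\ddiv U\big)(t)\to\big((1+\vr^\beta)^{1/2}y\big)(t_0)\ \text{ in }L^2 .
\end{equation}
By Lemma \ref{transp} and \eqref{gam} with $p=r$, we have for every $v\in H^1$
\begin{equation}\label{Uin}
\int_\Omega\vr|v|\big(|\partial_tU|+|u||\nabla U|\big)\le C\|v\|_{H^1}\|u(t)\|_{H^1}\|u(t_0)\|_{W^{1,r}} .
\end{equation}

\underline{The comparison.} The field $U$ may be used in the momentum equation. Indeed, $u(t_0)-\cB y_0$ is independent of time and solenoidal, and so it is a limit in $W^{1,r}_0$ of solenoidal test functions. Here we use that $\vr u\otimes u\in L^1_tL^{r'}$, by \eqref{gam}. The fields $\cB g_j$ are admissible as in Lemma \ref{VKlem}. The resulting identity is linear in $g_j$, and it passes to the weak limit by \eqref{gb} and Lemma \ref{transp}.

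By \eqref{Uin} and mollification, we may also test the continuity equation with $\frac12|U|^2$. We have $e\ge\vr u\cdot U-\frac12\vr|U|^2$, with equality at time $t_0$. Hence, for a.e.\ $t>t_0$,
\begin{equation}\label{Elower}
E(t)-E(t_0)\ge\int_{t_0}^t\int_\Omega\vr(u-U)\cdot(\partial_tU+u\cdot\nabla U)-\mA:\D U-f(1+\vr^\beta)^{1/2}\ddiv U .
\end{equation}
We divide by $t-t_0$ and let $t\downarrow t_0$. The first term tends to zero by \eqref{Uconv} and \eqref{Uin}. The other two tend to $-\int_\Omega(\bS:\D u)(t_0)$ by \eqref{Uconv}.
\end{proof}

\underline{Identification of the stress.}
Lemma \ref{lower} and \eqref{Eupper} give $\int_\Omega(\cW-\bS:\D u)\le0$ for a.e.\ $t$. On the other hand, $X=\vr$ and $X\Theta=\vr\theta$ a.e.\ in $Q$. So, with any $A_0\in\cA(\D u)$,
\[
\cW-\bS:\D u=\av{(\mathsf T-A_0):(\mathsf D-\D u)}+\zeta(\vr)\av{Z^2}.
\]
Both terms on the right are nonnegative, hence both vanish. Thus, a.e.\ in $Q$,
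\begin{equation}\label{ident}
\av{\mathsf T:\mathsf D}=\mA:\D u,\qquad\av{\mathsf T:\mathsf D+\zeta(X)Y^2}=\mS:\D u .
\end{equation}
For every $(D,A)$ on the graph of $\cA$ it follows that $(\mA-A):(\D u-D)=\av{(\mathsf T-A):(\mathsf D-D)}\ge0$. By maximality, $\mA\in\cA(\D u)$ a.e.\ in $Q$.

\medskip
\underline{The thermal energy equation.}
Here we follow the method of \cite{Fe}. Let $h$ be smooth and nonincreasing, with $h=1$ on $[0,1]$ and $h=0$ on $[2,\infty)$. Put $h_M=h(\cdot/M)$, $H_M(\theta)=\int_0^\theta h_M$ and $\cK_M(\theta)=\int_0^\theta\kappa h_M$. In \eqref{renT} with $H=H_M$ the last term is nonnegative. For $\phi\ge0$ as in \eqref{thermal}, the limit $n\to\infty$ therefore gives
\begin{multline}\label{TM}
\int_Qc_v\vr H_M(\theta)(\partial_t\phi+u\cdot\nabla\phi)+\av{\cK_M(\Theta)}\Delta\phi-h_M(\theta)\vr\theta y\,\phi\\
+\int_Q\big\langle h_M(\Theta)\big(\mathsf T:\mathsf D+\zeta(X)Y^2\big)\big\rangle\phi+c_v\int_\Omega\vr_0H_M(\theta_0)\phi(0)\le0 .
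\end{multline}

We first show that $\av{\cK(\Theta)}\in L^1(Q)$. Let $\omega(t)$ be the solution with zero mean of $\Delta\omega=\fint_\Omega\vr-\vr$, $\partial_n\omega=0$. Since $\beta>3$ and $\vr u\in L^2(Q)$, we have $\omega,\nabla\omega\in L^\infty(Q)$ and $\partial_t\omega\in L^2_tL^6$. By approximation we may take $\phi=\chi(t)(\omega+\|\omega\|_{L^\infty(Q)})$ in \eqref{TM}, where $\chi$ decreases from $1$ to $0$. Letting $\chi\to1$, and recalling that $\vr\theta\in L^2_tL^{6/5}$ and \eqref{plus}, we find
\[
\Big(\fint_\Omega\vr_0\Big)\int_Q\av{\cK_M(\Theta)}\le C+\int_G\vr\,\cK(\theta).
\]
The last integral is finite by Fatou's lemma and \eqref{e3}, because $b+\frac12<\sigma$ and
\[
\int_\Omega\vr_n(1+\theta_n)^{b+1}\le\|\vr_n(1+\theta_n)\|_1^{1/2}\,\|\vr_n\|_3^{1/2}\,\|(1+\theta_n)^{b+1/2}\|_3 .
\]
So $\av{\cK(\Theta)}\in L^1(Q)$, by monotone convergence.

We now set $\theta=\cK^{-1}(\av{\cK(\Theta)})$ in all of $Q$. This agrees with the previous definition on $G$, and $\theta>0$ a.e.\ by \eqref{e3}. We let $M\to\infty$ in \eqref{TM} and use \eqref{ident}. It follows that the left-hand side of \eqref{thermal} is nonpositive for $\phi\ge0$. It is therefore represented by a nonpositive measure $-\mathfrak m$. Theorem \ref{th1} is proved.\qed

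\section{Proof of Theorem \ref{th2}}\label{S3}

Let $\mathfrak m_0$ be the projection of $\mathfrak m$ on $[0,T)$. Taking $\phi=\phi(t)$ in \eqref{thermal} and using \eqref{total}, we get
\begin{equation}\label{m0}
E'=-\int_\Omega\bS:\D u-\mathfrak m_0\quad\text{in }\mathcal D'(0,T),\qquad E(0+)=\frac12\int_\Omega\vr_0|u_0|^2-\mathfrak m_0(\{0\}).
\end{equation}
For $w\in C_c^\infty(\Omega)^d$ we have $e\ge\vr u\cdot w-\frac12\vr|w|^2$, and so $E(0+)\ge\int_\Omega\vr_0u_0\cdot w-\frac12\vr_0|w|^2$. Letting $w\to u_0$ in $L^2(\vr_0\dd x)$ gives $\mathfrak m_0(\{0\})=0$. By Lemma \ref{lower} and \eqref{m0}, the absolutely continuous part of $\mathfrak m_0\ge0$ vanishes. This is the first assertion.

Now let $r\ge3$, and put
\[
\Gamma(t)=1+\|u\|_{W^{1,r}}^r+\|\mA\|_{r'}^{r'}+\|f\|_2^2+\|\vr^{\beta/2}y\|_2^2\in L^1(0,T).
\]
By \eqref{gb}, the field $U$ of Lemma \ref{lower} satisfies, for all $t>t_0$,
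\[
\|U(t)\|_{W^{1,r}}^r+\big\|\big((1+\vr^\beta)^{1/2}\ddiv U\big)(t)\big\|_2^2\le C\,\Gamma(t_0),
\]
with $C$ independent of $t_0$. By \eqref{Uin}, the first term in \eqref{Elower} is at most cubic in $\|u(t)\|_{W^{1,r}}$ and $\|u(t_0)\|_{W^{1,r}}$. Since $r\ge3$, Young's inequality gives, for a.e.\ $t_0$ and a.e.\ $\tau\in(0,T-t_0)$,
\[
\frac{E(t_0+\tau)-E(t_0)}{\tau}\ge-C\,\Gamma(t_0)-C\fint_{t_0}^{t_0+\tau}\Gamma .
\]
We integrate in $t_0$ against a nonnegative test function and let $\tau\to0$. This gives $E'\ge-2C\Gamma$ in $\mathcal D'(0,T)$. By \eqref{m0}, $\mathfrak m_0$ is absolutely continuous. Since it is also singular, it vanishes.\qed

\begin{appendices}

\section{Construction of approximate solutions}\label{AppA}

We solve \eqref{Gal} by the fixed point argument of \cite[Chapter 7]{Fe} and \cite[Section 3.4]{FN}. Fix $\Lambda>0$, and let $\Pi$ be the radial projection onto the ball of radius $\Lambda$ in $V_N$. Given $\tilde v\in C([0,T];V_N)$, put $v=\Pi\tilde v$.

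The linear Neumann problem $\partial_t\vr+\ddiv(\vr v)=\eps\Delta\vr$ has a unique solution with $\partial_t\vr,\nabla^2\vr\in L^p(Q)$ for all $p<\infty$. By the maximum principle,
\begin{equation}\label{maxp}
\|\log\vr(t)\|_\infty\le\|\log\vr_{0,\alpha}\|_\infty+\int_0^t\|\ddiv v\|_\infty .
\end{equation}
With $J$ and $\Phi$ formed from $\vr$ and $v$, the temperature equation reads
\[
c_v(\vr\,\partial_t\theta+J\cdot\nabla\theta)-\Delta\cK(\theta)+\vr\theta\ddiv v=\Phi .
\]
Its coefficients and its source $\Phi\ge0$ are bounded. The functions $ce^{-Ct}$ and $Ce^{Ct}$ are a subsolution and a supersolution, so the equation is uniformly parabolic. For smoothed coefficients it is solvable by \cite[Chapter V]{LSU}. Testing with $\partial_t\cK(\theta)$ bounds $\partial_t\theta$ and $\Delta\cK(\theta)$ in $L^2(Q)$ and $\theta$ in $L^\infty_tH^1$, which allows us to remove the smoothing.

Uniqueness follows by testing the difference of two solutions with its sign. By uniqueness and compactness, $\vr\in C([0,T];H^1)$ and $\theta\in C([0,T];L^2)$ depend continuously on $\tilde v$.

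With $\Sigma$ formed from $\vr$, $v$ and $\theta$, we define $u(t)\in V_N$ by
\[
\int_\Omega(\vr u)(t)\cdot w=\int_\Omega\vr_{0,\alpha}u_{0,\alpha}\cdot w+\int_0^t\int_\Omega(v\otimes J-\Sigma):\nabla w,\qquad w\in V_N .
\]
The map $\tilde v\mapsto u$ is continuous, and its range is bounded in $C^1([0,T];V_N)$. By Schauder's theorem it has a fixed point.

As long as $\|u\|_{V_N}\le\Lambda$, the fixed point solves \eqref{Gal}, and Lemma \ref{unif} applies. Then \eqref{e2} and \eqref{maxp} bound $\vr$ from below, and \eqref{e1} bounds $\|u\|_{V_N}$ by a constant independent of $\Lambda$. If $\Lambda$ exceeds this constant, the fixed point solves \eqref{Gal} on $[0,T]$.

\section{Functional analysis tools}\label{AppB}

An equation is said to hold up to the boundary if it can be tested with functions that are smooth on $\overline\Omega$. The following properties of the Bogovskii operator can be found in \cite{GHH} and \cite[Theorem 10.11]{FN}. We include the subtraction of the mean in its definition.

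\begin{lemma}\label{Bog}
There is a linear operator $\cB$ with $\ddiv\cB w=w-\fint_\Omega w$ which, for every $1<p<\infty$, is bounded from $L^p(\Omega)$ to $W^{1,p}_0(\Omega)^d$ and from $(W^{1,p'}(\Omega))^*$ to $L^p(\Omega)^d$.
\end{lemma}

\begin{lemma}\label{transp}
Let $u\in L^2_tH^1_0$ and $2\le p<\infty$. Let $w\in L^\infty_tL^p$ solve $\partial_tw+\ddiv(wu)=h$ up to the boundary, with $|h|\le C|w||\ddiv u|$. Assume $\frac1k+\frac1p<\frac23$, and put $\frac1\tau=\frac56-\frac1k$. Then, for a.e.\ $t$,
\[
\|\partial_t\cB w\|_\tau+\big\||u|\,|\nabla\cB w|\big\|_\tau\le C\|w\|_p\|u\|_{H^1}.
\]
In particular, for $\lambda\in L^k$ and $v\in H^1$,
\[
\int_\Omega|\lambda||v|\big(|\partial_t\cB w|+|u||\nabla\cB w|\big)\le C\|\lambda\|_k\|v\|_{H^1}\|w\|_p\|u\|_{H^1}.
\]
\end{lemma}

\begin{proof}
We have $\frac1\tau>\frac1p+\frac16$. Hence $\|wu\|_\tau\le C\|w\|_p\|u\|_6$, and the same bound holds for $|u||\nabla\cB w|$. Also $W^{1,\tau'}\subset L^j$ with $\frac1j=\frac12-\frac1p$. So the norm of $\partial_tw$ in $(W^{1,\tau'})^*$ is at most $C\|w\|_p\|u\|_{H^1}$, and Lemma \ref{Bog} applies. The second estimate is H\"older's inequality.
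\end{proof}

The last lemma is the renormalization theorem of DiPerna and Lions \cite{DL}; see also \cite[Chapter 4]{Fe}. It is obtained by extension by zero, mollification in $x$ and the commutator lemma.

\begin{lemma}\label{renorm}
Let $u\in L^2_tH^1_0$, $w=(w_1,w_2)\in L^2(Q)^2$ and $g\in L^1(Q)^2$. Assume that $\partial_tw_i+\ddiv(w_iu)=g_i$ up to the boundary, with initial value $w^0\in L^1(\Omega)^2$. Let $F\in C^1$ be such that $\nabla F$ and $F-w\cdot\nabla F$ are bounded on a closed convex set which contains $0$ and the values of $w$. Then
\[
\partial_tF(w)+\ddiv(F(w)u)=\nabla F(w)\cdot g+\big(F(w)-w\cdot\nabla F(w)\big)\ddiv u
\]
up to the boundary, with initial value $F(w^0)$. If the relation for $w_2$ holds with $\le$ and $\partial_2F\ge0$, then the conclusion holds with $\le$. Finally, a nonnegative solution $\vr\in L^\infty_tL^2$ of the continuity equation belongs to $C([0,T];L^1)$.
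\end{lemma}

\end{appendices}

\end{document}
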